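\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremLetter}{Theorem}
\renewcommand{\thetheoremLetter}{\Alph{theoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\FilSp}{\mathrm{FilSp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\op}{\mathrm{op}}
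\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Tot}{Tot}

\title{Cellularity of Landweber Exact Synthetic Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barkan and van Nigtevecht that synthetic spectra based on Morava E-theory are cellular, and hence are modules over a filtered ring spectrum. The proof is an induction on the projective dimension of the complex bordism of a finite spectrum. It applies to every Landweber exact theory, and it avoids a gap in the original argument.
\end{abstract}

For a ring spectrum $R$ of Adams type, Pstr\k{a}gowski's stable $\infty$-category $\Syn_R$ of \emph{synthetic spectra} \cite{Pst} has a generator $\nu P$ for each finite spectrum $P$ with projective $R$-homology. It is called \emph{cellular} if the bigraded spheres already generate it, or equivalently, if the bigraded homotopy groups are jointly conservative. This note gives a short proof of the main theorem of Barkan and van Nigtevecht \cite[Theorem~A]{BvN}, which concerns Morava E-theory. Our proof of cellularity uses only that this theory is Landweber exact, so we state the result in that generality. Below, $\FilSp$ denotes filtered spectra, and $\Wh$ denotes the Whitehead filtration for a t-structure.

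\begin{theoremLetter}\label{thm:main}
Let $E$ be a Landweber exact ring spectrum, for example a Morava E-theory of any height at any prime.
\begin{enumerate}
\item[(1)] The bigraded spheres generate $\Syn_E$ under colimits.
\item[(2)] As symmetric monoidal $\infty$-categories,
\[
\Syn_E \simeq \Mod_{\map(\nu\Sph,\,\Wh(\tau^{-1}\nu\Sph))}(\FilSp).
\]
If $E$ is an $\E_1$-ring, as Morava E-theory is, then this equivalence takes $\nu X$ to $\Tot(\Wh(E^{\otimes[\bullet]}\otimes X))$ for every $E$-nilpotent complete spectrum $X$.
\end{enumerate}
\end{theoremLetter}
\begin{proof}
Part (1) is Theorem~\ref{thm:cellular}. Part (2) then follows from Theorem~\ref{thm:model} and Proposition~\ref{prop:tot}.
\end{proof}

Cellularity is due to Pstr\k{a}gowski for $\MU$ \cite[Theorem~6.2]{Pst} and to Lawson for connective ring spectra \cite{Lawson}. For Morava E-theory, the argument of \cite{BvN} removes top cells from a finite $E$-projective spectrum. It runs a lexicographic induction on dimension and rank, and splits the inductive step into two cases, the second of which uses Morava K-theory and Nakayama's lemma. That case has a gap, because removing cells can destroy projectivity; see Remark~\ref{rem:gap}.

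We treat \emph{all} finite spectra at once, so there is no $E$-projectivity to maintain, and K-theory, Nakayama's lemma and the case distinction disappear. What remains is to resolve a finite spectrum by spectra with free homology, a process which stops by Hilbert's syzygy theorem. These resolutions are due to Conner and Smith \cite{CS} (see also \cite[Lecture~5]{Adams}), and we prove the little that we need about them. The base of our induction adapts Pstr\k{a}gowski's argument for $\MU$. The closest algebraic result is Hovey's theorem that the shifts of $E_*$ generate the stable category of $E_*E$-comodules \cite[Section~6]{Hovey}. One can also deduce part~(1) from that theorem by working modulo $\tau$. That route needs the identification of $C\tau$-modules in \cite{Pst} and the Landweber filtration theorem for $E_*E$-comodules \cite{HS}, and we use neither.

The passage from cellularity to a filtered model is known: see \cite[Appendix~C]{BHS}, \cite[Corollary~6.1]{Lawson} and \cite[Section~3]{PstEven}. We take the use of the Whitehead filtration from \cite[Section~2]{BvN}, and the formula for the image of $\nu X$ appears in \cite[Section~1]{CDvN}. We include direct proofs of both steps, so that nothing here depends on the results of \cite{BvN}.

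\section{Cellularity}

Let $E$ be a Landweber exact ring spectrum: a homotopy commutative, complex oriented ring spectrum such that, for every prime $p$ and every $n\geq 0$, the element $v_n$ acts injectively on $E_*/(v_0,\dots,v_{n-1})$, where $v_0=p$. Such an $E$ is of Adams type. The case $n=0$ says that $E_*$ is torsion-free, and Landweber's theorem \cite{Landweber} gives a natural isomorphism
\begin{equation}\label{eq:landweber}
E_*X\cong E_*\otimes_{\MU_*}\MU_*X.
\end{equation}

We write $\Sph^{t,w}=\Sigma^{t-w}\nu\Sph^w$ for the bigraded spheres. Following \cite{BvN}, we call a cofibre sequence of spectra \emph{$E$-exact} when its $E$-homology is a short exact sequence. This section uses two facts about synthetic spectra.
\begin{enumerate}
\item[(S1)] The objects $\Sigma^k\nu P$, for $k\in\Z$ and $P$ finite with $E_*P$ projective, are compact and generate $\Syn_E$ under colimits \cite[Remark~4.14]{Pst}.
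\item[(S2)] The functor $\nu$ takes every $E$-exact cofibre sequence of spectra to a cofibre sequence \cite[Lemma~4.23]{Pst}. No projectivity is required here.
\end{enumerate}

\begin{definition}
A spectrum $X$ is \emph{good} if $\nu X$ lies in the thick subcategory of $\Syn_E$ generated by the bigraded spheres.
\end{definition}

Spheres are good. By (S2), if two terms of an $E$-exact cofibre sequence are good, then so is the third.

\begin{theorem}\label{thm:cellular}
Every finite spectrum is good. In particular, by \textup{(S1)}, $\Syn_E$ is cellular.
\end{theorem}

The following classical lemma supplies the number on which we induct.

\begin{lemma}[Conner--Smith]\label{lem:finite}
If $X$ is a finite spectrum, then the $\MU_*$-module $\MU_*X$ is finitely presented and has finite projective dimension.
\end{lemma}
\begin{proof}
The ring $\MU_*=\Z[x_1,x_2,\dots]$ is free over each of its noetherian subrings $L_n=\Z[x_1,\dots,x_n]$. A map of finitely presented graded $\MU_*$-modules is extended from a map of finitely generated graded $L_n$-modules for some $n$, so its kernel and cokernel are finitely presented. Finite presentation is also preserved by extensions, so $\MU_*X$ is finitely presented by induction on cells. It is therefore extended from some $L_n$. By Hilbert's syzygy theorem for $L_n$ and flat base change, its projective dimension is at most $n+1$.
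\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cellular}]
Let $X$ be finite. We induct on the projective dimension $d$ of $\MU_*X$.

Suppose that $\MU_*X$ is projective. Then $H_*(X;\Z)\cong\Z\otimes_{\MU_*}\MU_*X$ is a free abelian group of finite rank. If $X\neq0$, the Hurewicz theorem gives a map $\Sph^k\to X$ representing a basis element of the lowest nonzero homology group. Its cofibre $X'$ has free homology of smaller rank. The map is rationally a split inclusion, so the kernel of $E_*\Sph^k\to E_*X$ is torsion, and therefore zero. Hence $\Sph^k\to X\to X'$ is $E$-exact, and $X$ is good if $X'$ is. Repeating this finitely many times leads to the zero spectrum, so $X$ is good.

Now let $d>0$, and choose finitely many generators $a_i\colon\Sph^{k_i}\to\MU\otimes X$ of $\MU_*X$. They all factor through $B\otimes X$ for some finite skeleton $B$ of $\MU$, which we may take to have only even cells. Writing $DB$ for its Spanier--Whitehead dual, we obtain a map
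\[
f\colon Q=\bigoplus_i\Sigma^{k_i}DB\longrightarrow X.
\]
On the $i$-th summand, $f$ sends the class in $\MU_0(DB)=[B,\MU]$ of the inclusion to $a_i$. Thus $f$ is surjective on $\MU$-homology, and by \eqref{eq:landweber} also on $E$-homology. If $F$ is its fibre, the sequence $F\to Q\to X$ is therefore both $\MU$-exact and $E$-exact. Since $DB$ has only even cells, $\MU_*Q$ is free, and so $\MU_*F$ has projective dimension $d-1$. By induction $Q$ and $F$ are good, and hence so is $X$.
\end{proof}

\begin{remark}\label{rem:gap}
The second case of the cellularity proof in \cite[Section~1]{BvN} concerns a finite $E$-projective spectrum $P$ for which no projection to a top cell is surjective on $E$-homology. It concludes that the inclusion of the codimension-one skeleton is surjective on $E$-homology. The lemma used for this assumes that the skeleton is $E$-projective, and without that assumption the conclusion can fail.

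Indeed, let $E$ be Morava E-theory of height $1$ at an odd prime $p$, and let $P$ be the cofibre of $v_1\colon\Sph^{2p-2}\to\Sph/p$. As $v_1$ is a unit in $E_*$, this map is surjective on $E$-homology, with kernel $p\cdot E_*\Sph^{2p-2}$. Projection to the top cell therefore identifies $E_*P$ with $p\cdot E_*\Sph^{2p-1}$. So $E_*P$ is free of rank one and $P$ falls under the second case, yet the inclusion of the skeleton $\Sph/p\to P$ is zero on $E$-homology.
\end{remark}

\section{The filtered model}

In this section $R$ is any homotopy commutative ring spectrum of Adams type. Write $\unit=\nu\Sph$ for the unit of $\Syn_R$, and put $\Gamma=\map(\unit,-)$ and $Y=\tau^{-1}\nu$. Recall that $\nu$ is symmetric monoidal on finite $R$-projective spectra, so the bigraded spheres are invertible. We need three more facts from \cite{Pst}.
\begin{enumerate}
\item[(S3)] $\Syn_R$ has a right complete t-structure, compatible with the tensor product. Its heart is the category of $R_*R$-comodules, and $\pi_0^\heartsuit\nu X\cong R_*X$ naturally in $X$ \cite[Proposition~4.16, Theorem~4.18, Proposition~4.21]{Pst}.
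\item[(S4)] Inverting $\tau$ is a smashing localisation. The sheaf $YX$ is $P\mapsto\map(P,X)$, and $\nu X\to YX$ is its connective cover \cite[Propositions~4.33 and~4.36]{Pst}. In particular, $Y$ preserves limits and $\Gamma YX\simeq X$.
\item[(S5)] If $M$ admits a homotopy $R$-module structure, then $\Gamma\nu M\to\Gamma YM\simeq M$ is a connective cover of spectra \cite[Theorem~4.58, Proposition~4.60]{Pst}.
\end{enumerate}
Since $Y$ is exact, (S4) gives an equivalence over $YX$
\begin{equation}\label{eq:covers}
\tau_{\geq n}YX\simeq\Sigma^n\nu(\Sigma^{-n}X).
\end{equation}

For $\C=\Sp$ or $\Syn_R$, we give $\Fil(\C)=\Fun(\Z^\op,\C)$ the Day convolution. The filtered objects whose $n$-th term is $n$-connective for all $n$ include the unit and are closed under colimits and tensor products. The coreflection onto them is therefore lax symmetric monoidal, and applying it to constant filtrations gives $\Wh\colon\C\to\Fil(\C)$. Hence the idempotent algebra $A=Y\Sph=\tau^{-1}\unit$ yields an $\E_\infty$-algebra
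\[
W=\Wh A\in\Fil(\Syn_R),\qquad W^n\simeq\Sigma^n\nu\Sph^{-n}=\Sph^{0,-n}.
\]

\begin{lemma}\label{lem:W}
The symmetric monoidal functor
\[
\Syn_R\to\Mod_W(\Fil(\Syn_R)),\qquad Z\mapsto W\otimes Z,
\]
is an equivalence, with inverse $N\mapsto N^0$. In particular, $W\otimes\nu X\simeq\Wh(YX)$ naturally in $X$.
\end{lemma}
\begin{proof}
Consider the composite $W^n\otimes W^m\to W^n\otimes A\to A$. The second map is an equivalence, because $W^n\to A$ is a $\tau$-localisation by \eqref{eq:covers}. Tensoring with $\nu\Sph^{-n}$ is t-exact, since this object and its inverse are connective, so the first map is an $(n+m)$-connective cover. It follows that the multiplication $W^n\otimes W^m\to W^{n+m}$ is an equivalence.

The functor $N\mapsto N^0$ is right adjoint to $W\otimes-$ and preserves colimits. The unit of the adjunction is an equivalence because $W^0\simeq\unit$. By the previous paragraph, the counit is an equivalence on the shifted free modules $W^{\star+m}\otimes Z$, and these generate all $W$-modules under colimits. For the last claim, apply the counit to $N=\Wh(YX)$.
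\end{proof}

Define $\sigma\colon\Syn_R\to\FilSp$ by $\sigma Z=\Gamma(W\otimes Z)$, with $\Gamma$ applied levelwise. It preserves limits and colimits, because each $W^n$ is invertible and $\unit$ is compact.

\begin{theorem}\label{thm:model}
If $\Syn_R$ is cellular, then $\sigma$ lifts to a symmetric monoidal equivalence
\[
\Syn_R\simeq\Mod_{\Gamma W}(\FilSp).
\]
\end{theorem}
\begin{proof}
We use the monoidal Barr--Beck theorem \cite[Proposition~5.29]{MNN}. It says that if a symmetric monoidal functor $\C\to\D$ between presentably symmetric monoidal stable $\infty$-categories has a right adjoint $G$ which is conservative, preserves colimits and satisfies the projection formula, then $G$ induces a symmetric monoidal equivalence $\D\simeq\Mod_{G\unit}(\C)$.

Under Lemma~\ref{lem:W}, the functor $\sigma$ is right adjoint to the symmetric monoidal functor
\[
\FilSp\to\Fil(\Syn_R)\to\Mod_W(\Fil(\Syn_R)),
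\]
and it takes the unit to the $\E_\infty$-algebra $\Gamma W$. It is conservative by cellularity, since $\pi_k(\sigma Z)^n=\pi_{k,n}Z$. The projection formula is automatic for invertible objects of $\FilSp$. These generate $\FilSp$ under colimits, which $\sigma$ preserves, so it holds in general.
\end{proof}

\begin{proposition}\label{prop:tot}
Suppose that $R$ is an $\E_1$-ring, and put $X^\bullet=R^{\otimes[\bullet]}\otimes X$. If $X$ is $R$-nilpotent complete, that is, if $X\to\Tot X^\bullet$ is an equivalence, then $\sigma\nu X\simeq\Tot(\Wh X^\bullet)$.
\end{proposition}
\begin{proof}
Let $M$ be a spectrum admitting an $R$-module structure. By \eqref{eq:covers} and (S5), the map $\Gamma\tau_{\geq n}YM\to M$ is an $n$-connective cover for every $n$. With Lemma~\ref{lem:W}, this gives equivalences
\[
\sigma\nu M\simeq\Gamma\Wh(YM)\simeq\Wh M,
\]
natural for all maps between such spectra. Thus $\sigma\nu X^\bullet\simeq\Wh X^\bullet$. As $\sigma$ preserves limits, it remains to show that $\nu X\to\Tot\nu X^\bullet$ is an equivalence. Since $Y$ preserves limits, the fibre sequence $\nu\to Y\to\tau_{<0}Y$ reduces this to the same claim for
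\[
g\colon\tau_{<0}YX\to\Tot(\tau_{<0}YX^\bullet).
\]

By \eqref{eq:covers} and (S3), applying $\pi_k^\heartsuit$ to $YX\to YX^\bullet$ gives a shift of the augmented complex $0\to R_*X\to R_*X^\bullet$. This complex is exact, because $R\otimes X\to R\otimes X^\bullet$ is split. The Bousfield--Kan spectral sequence for the homotopy objects of the target of $g$ is therefore concentrated in cosimplicial degree zero, where it gives the homotopy objects of the source. It converges: the objects $\tau_{<0}YX^i$ are uniformly bounded above, so each homotopy object of the totalisation is computed at a finite stage. The fibre of $g$ is thus bounded above and has no nonzero homotopy objects, so it vanishes by right completeness.
\end{proof}

\end{document}
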